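\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\mE{\mathbb{E}}
\def\cf{\mathcal{F}}
\def\cd{\mathcal{D}}
\def\cs{\mathcal{S}}
\def\ep{\varepsilon}
\def\om{\omega}
\def\ka{\kappa}
\def\al{\alpha}
\def\ga{\gamma}
\def\la{\lambda}
\def\si{\sigma}
\def\vt{\vartheta}
\def\vp{\varphi}
\def\tr{\operatorname{tr}}
\def\var{\text{\rm-var}}

\begin{document}
\title[The Euler method with measurable drift]
{Limit theorems for Riemann sums of irregular functions and the Euler method with measurable drift}
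\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler method, asymptotic error distribution, fractional Brownian motion, measurable drift, local time, stable convergence.}

\begin{abstract}
We study the asymptotic error distribution of the Euler method for $dy=b(y)dt+dx$, where $x$ is a $d$-dimensional fractional Brownian motion with Hurst parameter $H<1/2$ and $b$ is only bounded and measurable. After division by $n^{-1/2}\om(n^{-H})$, where $\om$ is a mean-square modulus of continuity of $b$, the error is tight and every limit point is conditionally Gaussian. The limit solves a linear Young equation whose noise runs on the clock of an additive functional of the solution, and we identify this functional. For a large class of drifts of bounded variation with jumps, the exact rate is $n^{-(1+H)/2}$ and the clock is a local time on the jump set. This last result also holds for Brownian motion. The proofs rest on a limit theorem for Riemann sums of irregular functions of fractional Brownian motion, which we establish for all $H\in(0,1)$.
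\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Let $x$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H$, and set $X=y_0+x$. Put $t_k=k/n$ and $\eta(t)=t_k$ for $t\in[t_k,t_{k+1})$. Given a bounded function $f$, how large is the Riemann sum error
\begin{equation}\label{e.A}
A^n_t=\int_0^t\big[f(X_s)-f(X_{\eta(s)})\big]ds,\qquad t\in[0,1],
\end{equation}
and what is its law for large $n$? This question governs the approximation of the additive stochastic differential equation (SDE)
\begin{equation}\label{e.sde}
y_t=y_0+\int_0^tb(y_s)ds+x_t
\end{equation}
by the Euler method
\begin{equation}\label{e.euler}
y^n_t=y_0+\int_0^tb(y^n_{\eta(s)})ds+x_t .
\end{equation}

For smooth $f$, a Taylor expansion turns \eqref{e.A} into a compensated weighted sum. Building on \cite{LT}, Liu \cite{Liu} found the cancellations in such sums. For scalar noise, $H<1/2$ and $b\in C_b^{\ell+1}$ with $\ell H>1/2$, he deduced that the Euler error has exact order $n^{-H-1/2}$ and a conditionally Gaussian limit. The number of derivatives required is thus about $1/(2H)$. The equation itself needs none: for $H\le1/2$ it has a unique strong solution for every bounded measurable $b$; see \cite{Ver,NO} and \cite[Theorem 1.9]{CG}.

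The purpose of this paper is to describe the law of the error in that generality. Two objects enter the answer. The first gives the rate. Fix $\ka\in[0,d]$ with
\begin{equation}\label{e.gamma}
\ga:=H(d-\ka)<1,
\end{equation}
write $\Delta_wf(z)=f(z+w)-f(z)$, and set
\begin{equation}\label{e.om}
\om_f(u)^2=\sup_{|w|\le u}\ \sup_{z\in\RR^d,\ 0<r\le1}\ r^{-\ka}\int_{B(z,r)}|\Delta_wf(v)|^2dv .
\end{equation}
This is finite for every bounded $f$. When $Hd<1$, in particular when $d=1$, one can take $\ka=0$, and $\om_f$ is then the uniformly local $L^2$ modulus of continuity. The second object records where in space the error is produced. With $p_t$ the density of $x_t$, define
\begin{equation}\label{e.k}
k_H(w)=\lim_{N\to\infty}\Big(\int_0^Np_t(w)dt-\sum_{j=1}^Np_j(w)\Big),\qquad w\neq0 .
\end{equation}
Given a normalizing function $\om$, for instance $\om=\om_f$, we put
\begin{equation}\label{e.mun}
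r_n=n^{-1/2}\om(n^{-H}),\qquad
\mu_n(dz)=\frac{1}{\om(n^{-H})^{2}}\Big(\int_{\RR^d}\big(\Delta_{n^{-H}w}f(z)\big)^{\otimes2}k_H(w)dw\Big)dz .
\end{equation}

Our limit theorem for \eqref{e.A} reads as follows. Theorem \ref{thm.sum} is a more general version, valid for all $H\in(0,1)$.

\begin{theorem}\label{thm.1}
Let $H<1/2$, let $f$ be bounded, measurable and nonconstant, and take $\om=\om_f$. The sequence $\mu_n$ is vaguely relatively compact. Along any subsequence on which $\mu_n\to\mu$, the processes $A^n/r_n$ converge stably in $C([0,1])$. Given $x$, the limit is a centered Gaussian process with independent increments and covariance $\int_0^t\mu(X_s)ds$.
\end{theorem}

Here $\int_0^t\mu(X_s)ds$ is the additive functional associated with $\mu$; see Lemma \ref{lem.af}. If $d=1$ and $\mu$ is a unit point mass, it is a local time. Our main result transfers Theorem \ref{thm.1} to the Euler method (see Theorems \ref{thm.rate} and \ref{thm.law}).

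\begin{theorem}\label{thm.2}
Let $H<1/2$ and $d\ge1$, and let $b$ be bounded, measurable and nonconstant. Take $f=b$ and $\om=\om_b$ in \eqref{e.mun}. Then $\sup_t|y_t-y^n_t|/r_n$ is bounded in every $L_p$. Along any subsequence on which $\mu_n\to\mu$, the processes $(y-y^n)/r_n$ converge stably in $C([0,1])$ to the solution of the Young equation
\begin{equation}\label{e.U}
U_t=\int_0^tdL_s\,U_s+Z_t .
\end{equation}
Here $L_t=\int_0^t\partial b(y_s)ds$ is defined by mollification of $b$. Given $x$, the process $Z$ is centered Gaussian with independent increments and covariance $V_t=\int_0^t\mu(y_s)ds$.
\end{theorem}

For the usual classes of drifts the whole sequence converges and $\mu$ is explicit. If $b$ is bounded and Lipschitz, then $n^{H+1/2}(y-y^n)$ converges, with $Z=\sqrt{-\zeta(-2H)}\int\partial b(y)dW$. Here $\zeta$ is the Riemann zeta function and $W$ is an independent Brownian motion. This is the limit found in \cite{Liu}, with the constant in closed form. Discontinuities change both the rate and the nature of the limit.

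\begin{theorem}\label{thm.3}
Let $H\le1/2$. Let $b$ be bounded and locally of bounded variation, with $|Db|(B(z,r))\le Kr^{\ka}$ for all $z$ and all $r\le1$. Then $n^{(1+H)/2}(y-y^n)$ converges stably in $C([0,1])$ to the solution of \eqref{e.U} with
\begin{equation}\label{e.mubv}
\mu=-\zeta(-H)\sqrt{2/\pi}\ (b^+-b^-)^{\otimes2}\,\mathcal H^{d-1}\big|_{J_b},
\end{equation}
where $J_b$ is the jump set of $b$ and $b^\pm$ are the one-sided traces on it.
\end{theorem}

The assumption holds in every dimension, with $\ka=d-1$, for bounded drifts that are Lipschitz apart from jumps across finitely many hyperplanes or compact Lipschitz hypersurfaces. As an illustration, let $d=1$ and $b=-\operatorname{sgn}$, and let $\ell$ be the occupation density of $y$ at $0$. Then $U$ is an Ornstein--Uhlenbeck process run on the clock $\ell$, and given $x$,
\[
U_t\sim\mathcal N\Big(0,\,-\zeta(-H)\sqrt{2/\pi}\,\big(1-e^{-4\ell_t}\big)\Big).
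\]

Finally, the normalization in Theorem \ref{thm.2} is the right one for each individual drift in a wide class.

\begin{theorem}\label{thm.4}
Let $H<1/2$, $Hd<1$ and $\ka=0$. Let $b$ be bounded, measurable and nonconstant, and either periodic or Lipschitz outside a bounded set. Then no limit point in Theorem \ref{thm.2} is zero. For all $t\in(0,1]$, $p\ge1$ and large $n$,
\[
|y_t-y^n_t|_{L_p}\asymp n^{-1/2}\om_b(n^{-H}).
\]
In particular, the order $n^{-H-1/2}$ is attained if and only if $b\in W^{1,2}_{\rm loc}$.
\end{theorem}

Let us place these results in the literature. For irregular drifts and fractional noise, the known results are upper bounds. Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} obtained the order $1/2-\ep$ for bounded drifts when $H<1/2$, and $(1/2+\al H)\wedge1-\ep$ for $\al$-H\"older drifts; see \cite{Mor} for unbounded Lipschitz drifts. For Brownian noise and discontinuous drifts, orders up to $3/4-\ep$ were proved in \cite{NS,DGL1}, and a lower bound of order $3/4$ in \cite{MY}. The error distributions of \cite{JP} were extended to irregular drifts in \cite{DGL2} at the scale $n^{-1/2}$, where the limit vanishes if the noise is additive. The recent limit theorem \cite{Hir} for additive semimartingale noise concerns differentiable drifts. To our knowledge, no nontrivial error distribution was known for additive noise and a discontinuous drift, even when $H=1/2$.

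As for \eqref{e.A}, mean-square bounds for fBm are given in \cite{Alt1}, and a central limit theorem for semimartingales and Sobolev functions in \cite{Alt2}. Brownian local and occupation times are treated in \cite{Jac2,NgO,IP}. Limits involving the local time of fBm occur for continuous-time functionals in \cite{HNX,JNNP}. Values of $\zeta$ are known to appear in the quadrature of Gaussian processes \cite{Stein}.

Our argument uses no Taylor expansion. The error \eqref{e.A} is the integral of $f(X)$ against a signed measure that has mass zero on each cell. Its square is therefore exactly a double integral of $(f(X_s)-f(X_t))^{\otimes2}$. After conditioning, all derivatives fall on a Gaussian density instead of on $f$. This produces the cancellations and leads to the kernel \eqref{e.k}.

The other tools are borrowed. We obtain higher moments from conditional ones as in \cite{Gar,Le}, and we identify stable limits through martingales as in \cite{Jac1}. The use of Girsanov's theorem and of averaging estimates follows \cite{CG,GaGu,BDG}. Linearization by a Young equation appears in \cite{DGL2,GaGe}.

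Section \ref{sec.prelim} collects preliminary material. Section \ref{sec.sum} proves the limit theorem for Riemann sums and computes the limit measure. Section \ref{sec.euler} treats the Euler method.

\subsection{Notation}
Throughout, $n\ge2$, $h=1/n$ and $\ep=h^H$. For a path $F$ and $I=[s,t]$ we write $F_I=F_{st}=F_t-F_s$. The dyadic intervals are $I_{jk}=[k2^{-j},(k+1)2^{-j}]$, $0\le k<2^j$. We write $v^{\otimes2}=vv^T$, $\partial f$ for the Jacobian matrix of $f$, and $|\cdot|_{L_p}$ for the $L_p(\Omega)$ norm. The constant $K$, and the constants implicit in $\lesssim$ and $\asymp$, do not depend on $n$ or on time variables. Nonconstant means not almost everywhere equal to a constant.

Let $g_a$ be the density of $\mathcal N(0,a\,\mathrm{Id})$ on $\RR^d$ and $P_af=g_a*f$. Thus $p_t=g_{|t|^{2H}}$ for $t\ne0$, and we set $p_0=0$. For a measure $\mu$, or a function viewed as a measure, put
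\[
\|\mu\|_\ka=\sup_{z\in\RR^d,\ 0<r\le1}r^{-\ka}|\mu|(B(z,r)),\qquad N(f)=\big\||f|^2\big\|_\ka^{1/2}.
\]
Then $N$ is a translation invariant norm, and $\om_f(u)=\sup_{|w|\le u}N(\Delta_wf)$. Covering $\RR^d$ by balls of radius $u^H$, we find for each fixed $c>0$ that
\begin{equation}\label{e.heat}
\sup_zP_{cu^{2H}}|\mu|(z)\lesssim u^{-\ga}\|\mu\|_\ka,\qquad 0<u\le1 .
\end{equation}

\section{Preliminary results}\label{sec.prelim}

\subsection{Elements of Young integration}
Let $\|F\|_{q\var}$ be the $q$-variation of a continuous path on $[0,1]$, where $q>1$. Up to countably many points, every interval is a union of dyadic intervals with at most two from each level. H\"older's inequality then gives the classical bound (see \cite[Section 4.1]{LQ})
\begin{equation}\label{e.dyadic}
\|F\|_{q\var}^q\lesssim\sum_{j\ge0}(1+j)^q\sum_k|F_{I_{jk}}|^q .
\end{equation}
We also use the following standard facts on linear Young equations; see \cite{FV}.

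\begin{lemma}\label{lem.young}
Let $1<q<2<q'$ with $1/q+1/q'>1$. Let $L$ be a continuous matrix-valued path of finite $q$-variation. Let $A$ be a continuous path of finite $q'$-variation with $A_0=0$. The equation $U_t=\int_0^tdL_sU_s+A_t$ has a unique continuous solution of finite $q'$-variation, namely
\[
U_t=\cs(L,A)_t:=\Lambda_t\int_0^t\Lambda_s^{-1}dA_s,\qquad\text{where}\quad\Lambda_t=\mathrm{Id}+\int_0^tdL_s\Lambda_s .
\]
It satisfies $\sup_t|U_t|\le K\exp(K\|L\|^q_{q\var})\|A\|_{q'\var}$. On each set $\{\|L\|_{q\var}+\|A\|_{q'\var}\le R\}$, the map $\cs$ is continuous for the uniform topology.
\end{lemma}

\subsection{Elements of fractional Brownian motion}
We normalize $x$ by $\mE x_t^{\otimes2}=t^{2H}\mathrm{Id}$ and use the representation
\[
x_t=C_H\int_{-\infty}^t\big[(t-r)^{H-1/2}-\mathbf 1_{r<0}|r|^{H-1/2}\big]dB_r ,
\]
where $B$ is a two-sided Brownian motion. Let $(\cf_t)$ be the filtration of its increments, and write $\mE_s=\mE[\,\cdot\,|\cf_s]$.

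Fix $s\in[0,1]$ and put $m(u)=\mE_sX_{s+u}$ for $u>0$. With $\si^2=C_H^2/(2H)$, the conditional density of $X_{s+u}$ given $\cf_s$ is
\[
p^s_u(z)=g_{\si^2u^{2H}}(z-m(u)).
\]
The function $m$ is smooth. For $j\ge1$, its $j$th derivative is a multiple of $\int_{-\infty}^s(s+u-r)^{H-1/2-j}dB_r$. Hence
\begin{equation}\label{e.mder}
|m^{(j)}(u)|_{L_p}\lesssim u^{H-j}.
\end{equation}
Define the $\cf_s$-measurable variable $\Xi_s$ and its maximum over the grid by
\[
\Xi_s=1+\sup_{h\le u\le1}\big(u^{1-H}|m'(u)|+u^{2-H}|m''(u)|\big),\qquad \Xi^*=\max_k\Xi_{t_k}.
\]
By \eqref{e.mder} and the fundamental theorem of calculus, the supremum over any interval $[u,2u]$ is bounded in every $L_p$. Consequently, for all $p\ge1$ and $\delta>0$,
\begin{equation}\label{e.Xi}
|\Xi_s|_{L_p}\lesssim\log n,\qquad|\Xi^*|_{L_p}\lesssim n^\delta .
\end{equation}
Differentiating the Gaussian density, we get for $h\le u\le1$ that
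\begin{equation}\label{e.pder}
|\partial_up^s_u(z)|+u^H|\partial_u\nabla p^s_u(z)|\lesssim\Xi_s\,u^{-1}g_{Ku^{2H}}(z-m(u)).
\end{equation}

\begin{lemma}\label{lem.gir}
Let $H\le1/2$, and let $\psi$ be progressively measurable with $|\psi|\le M$. Let $I^\beta$ be the Riemann--Liouville integral, with $I^0$ the identity, and set
\[
v=\frac{I^{1/2-H}\psi}{C_H\Gamma(H+1/2)},\qquad \cd(\psi)=\exp\Big(\int_0^1v\cdot dB-\frac12\int_0^1|v|^2ds\Big).
\]
Under $\cd(\psi)dP$, the process $x-\int_0^\cdot\psi\,ds$ is an fBm. The law of $Y=X+\int_0^\cdot\psi\,ds$ is equivalent to that of $X$. Moreover, for every $r>1$ and every measurable $\Phi\ge0$,
\begin{equation}\label{e.gir}
\mE\,\Phi(Y)\le K_{r,M}\,|\Phi(X)|_{L_r}.
\end{equation}
\end{lemma}

\begin{proof}
The process $v$ is bounded by $KM$, and $C_H\int_0^t(t-r)^{H-1/2}v_rdr=\int_0^t\psi_rdr$. The first claim thus follows from Girsanov's theorem for $B$. Apply it to $-\psi$. Since $\cd(-\psi)^{\pm1}$ has all moments, with bounds depending only on $M$, the other claims follow by H\"older's inequality.
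\end{proof}

\begin{lemma}\label{lem.af}
Let $\mu$ be a matrix-valued measure with $\|\mu\|_\ka<\infty$. As $a\to0$, the processes $\int_0^tP_a\mu(X_s)ds$ converge uniformly on $[0,1]$, in $L_2$. Their limit $V_t=:\int_0^t\mu(X_s)ds$ is continuous and adapted, and
\begin{equation}\label{e.EV}
\mE_sV_{st}=\int_0^{t-s}\langle\mu,p^s_u\rangle du .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\mu$ is real-valued. For bounded $F$, \eqref{e.heat} gives
\[
\mE_s\int_s^t|F(X_r)|dr\lesssim\|F\|_\ka(t-s)^{1-\ga}.
\]
By successive conditioning, the same bound holds for each $L_p$ norm of this integral. As $\|P_a\mu\|_\ka\le\|\mu\|_\ka$, Kolmogorov's criterion shows that the approximations are bounded in a H\"older norm, in every $L_p$. It is therefore enough to prove convergence for fixed $t$. For $F=P_a\mu-P_{a'}\mu$,
\[
\mE\Big(\int_0^tF(X_s)ds\Big)^2=2\,\mE\int_0^tF(X_s)\,\mE_s\Big[\int_s^tF(X_r)dr\Big]ds
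\lesssim\|\mu\|_\ka\int_0^1\|P_{\si^2u^{2H}}F\|_\infty du .
\]
The last integrand is $O(u^{-\ga})$. It tends to zero as $a,a'\to0$, because $P_{\si^2u^{2H}}\mu$ is bounded and Lipschitz. This proves convergence, and \eqref{e.EV} follows by dominated convergence.
\end{proof}

By equivalence of laws, $\int_0^t\mu(Y_s)ds$ is also defined, as a limit in probability, for the processes $Y$ of Lemma \ref{lem.gir}.

\subsection{Some lemmas}
For $j\in\ZZ$ we set
\[
k_{H,j}(w)=\frac12\int_{-1}^1|t|\,\big(p_{j+t}(w)-p_j(w)\big)dt .
\]

\begin{lemma}\label{lem.k}
Let $\al>0$ with $\al H<1/2$.

\noindent\emph{(i)} We have $k_H=\sum_{j\in\ZZ}k_{H,j}$, and
\begin{equation}\label{e.kj}
\int|k_{H,j}(w)|(1+|w|)^{2\al}dw\lesssim(1+|j|)^{2\al H-2}.
\end{equation}

\noindent\emph{(ii)} If $\Phi$ is measurable, locally bounded and positively homogeneous of degree $2\al$, then $\int\Phi\,k_H\,dw=-\zeta(-2\al H)\,\mE\Phi(x_1)$.

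\noindent\emph{(iii)} If $H<1/2$, then $\chi(\xi):=\int|e^{\mathbf i\xi\cdot w}-1|^2k_H(w)dw\gtrsim|\xi|^2\wedge1$.
\end{lemma}

\begin{proof}
For $|j|\ge2$, Taylor's formula in $t$ gives $|k_{H,j}|\lesssim j^{-2}g_{K|j|^{2H}}$, since the linear term integrates to zero. This proves \eqref{e.kj}; the case $|j|\le1$ is clear. For an even function $S$ with $S(0)=0$,
\begin{equation}\label{e.partial}
\frac12\sum_{|j|\le N}\int_{-1}^1|t|\big(S(j+t)-S(j)\big)dt=\int_0^NS(t)dt-\sum_{j=1}^NS(j)+\int_0^1tS(N+t)dt .
\end{equation}
The choice $S(t)=p_t(w)$ gives (i).

For (ii), take $S(t)=\mE\Phi(x_t)=|t|^\beta\,\mE\Phi(x_1)$ with $\beta=2\al H\in(0,1)$. Then use the expansion
\[
\sum_{j=1}^Nj^\beta=\frac{N^{\beta+1}}{\beta+1}+\frac{N^\beta}2+\zeta(-\beta)+o(1).
\]

For (iii), let $\xi\neq0$ and take $S=2-2c$ with $c(t)=\exp(-|\xi|^2|t|^{2H}/2)$. We obtain
\[
\chi(\xi)=\sum_{j\ge0}\Big(c(j)+c(j+1)-2\int_j^{j+1}c(t)dt\Big).
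\]
Every term is positive, because $c$ is strictly convex on $[0,\infty)$. The term $j=0$ is continuous in $\xi$ and tends to $1$ as $|\xi|\to\infty$. As $\xi\to0$ it is asymptotic to $(\frac1{2H+1}-\frac12)|\xi|^2$. This proves (iii).
\end{proof}

The next statement is a form of Garsia's lemma \cite{Gar}.

\begin{lemma}\label{lem.garsia}
Let $(F_k)_{k\le N}$ be a bounded sequence adapted to $(\mathcal G_k)$, with $F_0=0$. Suppose that $\mE[|F_N-F_k|\,|\,\mathcal G_k]\le G$ and $|F_k-F_{k-1}|\le G$ for all $k$, where $G$ is a random variable. Then $|\max_k|F_k||_{L_p}\le K_p|G|_{L_p}$ for $p>1$.
\end{lemma}

\begin{proof}
Let $F^*=\max_k|F_k|$, and let $\tau_\la$ be the first $k$ with $|F_k|>\la$. On $\{F^*>2\la\}$ we have
\[
\la\le|F_{\tau_{2\la}}-F_{\tau_\la-1}|\le G+|F_N-F_{\tau_\la}|+|F_N-F_{\tau_{2\la}}| .
\]
Conditioning at $\tau_\la$ and at $\tau_{2\la}$ gives $\la P(F^*>2\la)\le3\,\mE[G;F^*>\la]$. Multiply by $\la^{p-2}$, integrate in $\la$, and apply H\"older's inequality.
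\end{proof}

\section{Limit theorem for Riemann sums}\label{sec.sum}

In this section $H\in(0,1)$, and we work under the following condition.

\begin{hyp}\label{hyp}
The function $f:\RR^d\to\RR^{d'}$ is bounded and measurable, and $\om:(0,\infty)\to(0,\infty)$ is nondecreasing. For some $\al\in(0,1]$ with $\al H<1/2$,
\[
\om_f(u)\le K\om(u),\qquad\om(\la u)\le K\la^\al\om(u),\qquad u>0,\ \la\ge1 .
\]
\end{hyp}

When $H<1/2$ this is no restriction on $f$. Indeed $\om_f$ is subadditive, so every nonconstant bounded measurable $f$ satisfies Hypothesis \ref{hyp} with $\om=\om_f$ and $\al=1$.

We fix $\theta>0$ with $2\theta<\min\{H,1-H,1-\ga,1-2\al H\}$. Since $\om(\ep)\gtrsim\ep^\al$, we have
\begin{equation}\label{e.rn}
h\lesssim h^\theta r_n .
\end{equation}

\subsection{Conditional second moments}
Fix $s\in[0,1]$. For $u\ge h$ and $\tau>0$ with $s+u+\tau\le1$, put $\vt=(1\wedge\tau/u)^\theta$ and
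\begin{align*}
S(u,\tau)&=\mE_s\big[(f(X_{s+u+\tau})-f(X_{s+u}))^{\otimes2}\big],\\
S^0(u,\tau)&=\iint(\Delta_wf(z))^{\otimes2}\,p^s_u(z)\,p_\tau(w)\,dz\,dw .
\end{align*}

\begin{lemma}\label{lem.S}
The function $S$ is smooth, and
\begin{align}
|S|+\tau^2|\partial_\tau^2S|&\lesssim u^{-\ga}\om(\tau^H)^2(1+\Xi_s^4\vt),\label{e.S1}\\
|\partial_u\partial_\tau S|&\lesssim\Xi_s^2\,(u\tau)^{-1},\label{e.S2}\\
|S-S^0|&\lesssim u^{-\ga}\om(\tau^H)^2\,\Xi_s^3\vt .\label{e.S3}
\end{align}
\end{lemma}

\begin{proof}
Given $\cf_s$, the pair $(X_{s+u},X_{s+u+\tau}-X_{s+u})$ is Gaussian. Its mean is $M=(m(u),\bar m)$, where $\bar m=m(u+\tau)-m(u)$. Its covariance is $\Sigma\otimes\mathrm{Id}$ for a deterministic $2\times2$ matrix $\Sigma$. If $\rho$ denotes its density, then $S=\iint(\Delta_wf(z))^{\otimes2}\rho(z,w)dzdw$. Set $D=\operatorname{diag}(u^H,\tau^H)$.

\smallskip\noindent\emph{Step 1: The mean.}
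On $[u,u+\tau]$ we have $|m'(r)|\le\Xi_sr^{H-1}$ and $|m''(r)|\le\Xi_sr^{H-2}$. Considering the cases $\tau\le u$ and $\tau>u$ separately, we get
\begin{equation}\label{e.mean}
\begin{gathered}|\bar m|+\tau|\partial_\tau\bar m|+\tau^2|\partial_\tau^2\bar m|\lesssim\Xi_s\tau^H\vt,\\
u|\partial_u\bar m|+u\tau|\partial_u\partial_\tau\bar m|\lesssim\Xi_s\tau^H,\qquad u|m'(u)|\le\Xi_su^H .
\end{gathered}
\end{equation}
By \eqref{e.mder}, the same bounds hold in $L_2$ without the factor $\Xi_s$. Also $|m(u)-X_s|_{L_2}\lesssim u^H$.

\smallskip\noindent\emph{Step 2: The covariance.}
The conditional covariance is the full covariance minus that of the conditional mean. Thus, for one coordinate,
\[
\Sigma=\begin{pmatrix}u^{2H}&c\\c&\tau^{2H}\end{pmatrix}-\operatorname{Cov}\begin{pmatrix}m^1(u)-X^1_s\\ \bar m^1\end{pmatrix},\qquad c=\tfrac12\big[(u+\tau)^{2H}-u^{2H}-\tau^{2H}\big].
\]
The same two cases give $|c|\lesssim(u\tau)^H\vt$ and $u^i\tau^j|\partial_u^i\partial_\tau^jc|\lesssim(u\tau)^H$ for $i\le1$, $i+j\le2$. Put $\Sigma^0=\operatorname{diag}(\si^2u^{2H},\tau^{2H})$, and note that $\Sigma_{11}=\Sigma^0_{11}$. Step 1 and the Cauchy--Schwarz inequality yield, for the same $i,j$,
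\begin{equation}\label{e.cov}
u^i\tau^j\big|D^{-1}(\partial_u^i\partial_\tau^j\Sigma)D^{-1}\big|\lesssim1,\qquad\big|D^{-1}(\Sigma-\Sigma^0)D^{-1}\big|\lesssim\vt .
\end{equation}
Each coordinate of $X_{s+u+\tau}$ has conditional variance $\si^2\tau^{2H}$ given $\cf_{s+u}$. Hence $\det\Sigma\ge\si^4u^{2H}\tau^{2H}$, and so $K^{-1}D^2\le\Sigma\le KD^2$.

\smallskip\noindent\emph{Step 3: Conclusion.}
Let $\bar\rho(z,w)=g_{Ku^{2H}}(z-m(u))\,g_{K\tau^{2H}}(w-\bar m)$ with $K$ large. Measure variations of $M$ by $|D^{-1}\cdot|$ and variations of $\Sigma$ by $|D^{-1}\cdot D^{-1}|$. Then $\rho$ and its first two differentials in $(M,\Sigma)$ are bounded by a multiple of $\bar\rho$. Indeed, after rescaling by $D$, each is a polynomial times a uniformly nondegenerate Gaussian density. The chain rule, \eqref{e.mean} and \eqref{e.cov} now give
\[
\rho+\tau^2|\partial_\tau^2\rho|\lesssim(1+\Xi_s\vt)^2\bar\rho,\qquad u\tau|\partial_u\partial_\tau\rho|\lesssim\Xi_s^2\bar\rho .
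\]
The second bound gives \eqref{e.S2}, as $f$ is bounded. By \eqref{e.heat}, \eqref{e.mean} and the inequality $\om(|w|)\lesssim(1+|w|\tau^{-H})\om(\tau^H)$,
\begin{equation}\label{e.barrho}
\iint|\Delta_wf(z)|^2\bar\rho(z,w)\,dzdw\lesssim u^{-\ga}\om(\tau^H)^2(1+\Xi_s\vt)^2 .
\end{equation}
Since $\vt\le1$, this gives \eqref{e.S1}.

For \eqref{e.S3}, interpolate linearly between $(M,\Sigma)$ and $((m(u),0),\Sigma^0)$. The covariance stays comparable to $D^2$. The derivative of the density along this segment is at most $K\Xi_s\vt\bar\rho$, with $\bar m$ replaced by $\la\bar m$ for some $\la\in[0,1]$. Now apply \eqref{e.barrho}, which remains valid after this replacement.
\end{proof}

Let $\nu_k=\mathbf 1_{[t_k,t_{k+1}]}dt-h\delta_{t_k}$. The error on the $k$th cell is $R_k:=A^n_{t_kt_{k+1}}=\int f(X_t)\nu_k(dt)$. Since each $\nu_k$ has total mass zero, we have the identity on which the paper rests:
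\begin{equation}\label{e.key}
R_kR_l^T+R_lR_k^T=-\iint\big(f(X_a)-f(X_c)\big)^{\otimes2}\,\nu_k(da)\nu_l(dc).
\end{equation}
Let $C_{kl}$ be the conditional expectation of \eqref{e.key} given $\cf_s$, and write $u_k=t_k-s$.

\begin{lemma}\label{lem.cell}
For $u_k\ge h$ and $0\le j<n-k$,
\begin{equation}\label{e.cell}
|C_{k,k+j}|\lesssim r_n^2\,hu_k^{-\ga}(1+j)^{2\al H-2}+e_{kj},\qquad\text{where}\quad\sum_{k,j}e_{kj}\lesssim r_n^2h^\theta\,\Xi_s^4 .
\end{equation}
Consequently, for nonoverlapping intervals $I\subset[s,t]$ with endpoints on the grid,
\begin{equation}\label{e.blocks}
\sum_I\mE_s|A^n_I|^2\lesssim r_n^2\big((t-s)^{1-\ga}+h^\theta\Xi_s^4\big).
\end{equation}
\end{lemma}

\begin{proof}
For $j\le1$, use the bound on $|S|$ in \eqref{e.S1} and the fact that $|\nu_k|$ has mass $2h$. For $j\ge2$, put $F(a,c)=S(a-s,c-a)$. Then
\[
|C_{k,k+j}|\le h^4\sup|\partial_a\partial_cF|,\qquad\partial_a\partial_cF=\partial_u\partial_\tau S-\partial_\tau^2S,
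\]
where the supremum is over the two cells. There $\tau\asymp jh$, and so $\om(\tau^H)\lesssim j^{\al H}\om(\ep)$. In both cases Lemma \ref{lem.S} gives \eqref{e.cell} with
\[
e_{kj}=r_n^2h^\theta\,\Xi_s^4\,hu_k^{-\ga-\theta}(1+j)^{2\al H+\theta-2}+\Xi_s^2\,h^3u_k^{-1}(1+j)^{-1}.
\]
The first part sums to $O(r_n^2h^\theta\Xi_s^4)$, because $\ga+\theta<1$ and $2\al H+\theta<1$. The second sums to $O(\Xi_s^2h^2\log^2n)$, which is also acceptable by \eqref{e.rn}.

To obtain \eqref{e.blocks}, remove the cell with $0\le u_k<h$, at a cost of $O(h^2)$. Then sum \eqref{e.cell} over $k$ and $j$.
\end{proof}

\subsection{The limit theorem}

\begin{theorem}\label{thm.sum}
Let $H\in(0,1)$ and assume Hypothesis \ref{hyp}. Put $Z^n=A^n/r_n$.

\noindent\emph{(i)} The sequence $Z^n$ is tight in $C([0,1])$. For all $q'>2$ and $p\ge1$, the variables $\|Z^n\|_{q'\var}$ are bounded in $L_p$.

\noindent\emph{(ii)} We have $\sup_n\|\mu_n\|_\ka<\infty$, so that $\mu_n$ is vaguely relatively compact.

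\noindent\emph{(iii)} Suppose that $\mu_n\to\mu$ vaguely along a subsequence, and let $V_t=\int_0^t\mu(X_s)ds$. Then $\mu$ is positive semidefinite, and along this subsequence $Z^n\to Z$ $\cf_1$-stably in $C([0,1])$. Given $\cf_1$, the process $Z$ is centered Gaussian with independent increments and covariance $V$. If $\mu\ne0$, then $P(V_t\ne0)>0$ for every $t>0$.
\end{theorem}

\begin{proof}
Part (ii) follows from \eqref{e.kj} and the bound $N(\Delta_{\ep w}f)\lesssim(1+|w|)^\al\om(\ep)$. Any vague limit then satisfies $\|\mu\|_\ka<\infty$. We prove (i) in Steps 1 and 2, and (iii) in Steps 3 to 5.

\smallskip\noindent\emph{Step 1: Tightness.}
For grid points $s<t$, apply Lemma \ref{lem.garsia} to the sequence $A^n_{s,s+kh}$. Its jumps are $O(h)$. By \eqref{e.blocks} and \eqref{e.rn} we may take
\[
G=Kr_n\big((t-s)^{(1-\ga)/2}+h^{\theta/2}(\Xi^*)^2\big).
\]
In view of \eqref{e.Xi}, this gives
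\begin{equation}\label{e.holder}
|Z^n_{st}|_{L_p}\lesssim(t-s)^{\theta/4}.
\end{equation}
Since $A^n$ is Lipschitz with constant $2\|f\|_\infty$, \eqref{e.rn} extends \eqref{e.holder} to all $s<t$. By Kolmogorov's criterion, the $\theta/8$-H\"older norm of $Z^n$ is bounded in every $L_p$. In particular $Z^n$ is tight.

\smallskip\noindent\emph{Step 2: Variation bounds.}
Take a partition $(s_i)$ of $[0,1]$ by grid points. Apply Lemma \ref{lem.garsia} to the partial sums of $|Z^n_{s_is_{i+1}}|^2$, with
\[
G=K\big(1+h^\theta(\Xi^*)^4\big)+4\sup|Z^n|^2 .
\]
This shows that $\sum_i|Z^n_{s_is_{i+1}}|^2$ is bounded in $L_p$, uniformly over such partitions.

Next let $Q_t=\int_0^t|f(X_r)-f(X_{\eta(r)})|^2dr$. By \eqref{e.S1} and the bound $h\lesssim\om(\ep)^2$,
\[
\mE_{t_k}[Q_1-Q_{t_k}]\lesssim\om(\ep)^2\big(1+h^\theta\Xi_{t_k}^4\big).
\]
Hence Lemma \ref{lem.garsia} gives $|hQ_1|_{L_p}\lesssim r_n^2$.

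If $2^{-j}<h$, then $\sum_k|A^n_{I_{jk}}|^2\le hQ_1$ by the Cauchy--Schwarz inequality. If $2^{-j}\ge h$, round each point $a=k2^{-j}$ down to the grid. These points lie in different cells, so $\sum_a|A^n_{\eta(a)a}|^2\le hQ_1$. In both cases,
\[
\sup_{n,j}\Big|\sum_k|Z^n_{I_{jk}}|^2\Big|_{L_p}<\infty .
\]
By Step 1, $\max_k|Z^n_{I_{jk}}|^{q'-2}$ decays geometrically in $j$, in every $L_p$. Now \eqref{e.dyadic} completes the proof of (i).

\smallskip\noindent\emph{Step 3: First and mixed moments.}
Fix $0\le s<t\le1$. Let $\mathcal K$ be the set of $k$ with $u_k\ge h$ and $t_{k+1}\le t$. Then $A^n_{st}=\sum_{k\in\mathcal K}R_k+O(h)$. For $s+u\le t$, Gaussian integration by parts gives
\[
\mE_sf(X_{s+u})=\int f\,p^s_u\,dz,\qquad
\mE_s[f(X_{s+u})B_{st}^T]=-\frac{C_H\,u^{H+1/2}}{H+1/2}\int f\,(\nabla p^s_u)^Tdz .
\]
By \eqref{e.pder}, both expressions have $u$-derivative $O(\Xi_s/u)$ for $u\ge h$. The $k$th cell therefore contributes $O(\Xi_sh^2/u_k)$, and the total is $O(\Xi_sh\log n)$. By \eqref{e.Xi} and \eqref{e.rn},
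\begin{equation}\label{e.first}
\mE_sZ^n_{st}\to0,\qquad\mE_s[Z^n_{st}B_{st}^T]\to0\qquad\text{in }L_1 .
\end{equation}

\smallskip\noindent\emph{Step 4: Second moments.}
We claim that along the subsequence,
\begin{equation}\label{e.second}
\mE_s\big[(Z^n_{st})^{\otimes2}\big]\to\int_0^{t-s}\langle\mu,p^s_u\rangle du=\mE_sV_{st}\qquad\text{in }L_1 .
\end{equation}
Up to an error that is $o(1)$ in $L_1$, the left side equals $\frac12r_n^{-2}\sum_{k,l\in\mathcal K}C_{kl}$. Fix a small $\delta>0$ and a large $J$. Keep only the terms with $s+\delta\le t_k\le t-\delta$ and $l=k+j$, $|j|\le J$. By \eqref{e.cell} and \eqref{e.Xi}, the others contribute at most $K(\delta^{1-\ga}+J^{2\al H-1})+o(1)$ in $L_1$.

Consider a retained term. For $a$ and $c$ in the supports of $\nu_k$ and $\nu_{k+j}$, \eqref{e.S3} and \eqref{e.pder} give
\[
\mE_s\big[(f(X_a)-f(X_c))^{\otimes2}\big]=\iint(\Delta_{\ep w}f(z))^{\otimes2}\,p^s_{u_k}(z)\,p_{(c-a)/h}(w)\,dzdw+O\big(\om(\ep)^2h^\theta\Xi_s^3\big).
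\]
The constant in the error depends on $\delta$ and $J$. When $a=c$, the left side and the integral both vanish. A direct computation shows that
\[
-\frac12\iint p_{(c-a)/h}(w)\,\nu_k(da)\nu_{k+j}(dc)=h^2k_{H,j}(w).
\]
Insert these two formulas in \eqref{e.key} and sum over $|j|\le J$. By \eqref{e.kj} and \eqref{e.heat}, we may then replace $\sum_{|j|\le J}k_{H,j}$ by $k_H$, at a total cost of $KJ^{2\al H-1}$. What remains is
\begin{equation}\label{e.riem}
h\sum_{s+\delta\le t_k\le t-\delta}\langle\mu_n,p^s_{u_k}\rangle .
\end{equation}

For almost every path, the functions $p^s_u$ with $u\in[\delta,1]$ are equicontinuous and have uniform Gaussian tails. By (ii), $\langle\mu_n,p^s_u\rangle$ is bounded by $K\delta^{-\ga}$, and it converges to $\langle\mu,p^s_u\rangle$ uniformly in such $u$. So \eqref{e.riem} converges in $L_1$ to $\int_\delta^{t-s-\delta}\langle\mu,p^s_u\rangle du$. Letting $J\to\infty$ and $\delta\to0$ proves \eqref{e.second}.

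\smallskip\noindent\emph{Step 5: Identification of the limit.}
Let $(B,Z)$ be a limit point in law of $(B,Z^n)$, and let $(\mathcal G_t)$ be its natural filtration. Since $Z^n$ is adapted, $B$ is a $(\mathcal G_t)$-Brownian motion on $[0,1]$.

Multiply \eqref{e.first} and \eqref{e.second} by a bounded continuous function of $(B,Z^n)$ up to time $s$, and take expectations. We may pass to the limit, because all moments are bounded and $V_{st}$ can be approximated in $L_1$ by continuous functionals of $B$. It follows that $Z$ is a continuous $(\mathcal G_t)$-martingale with
\[
\langle Z\rangle=V,\qquad\langle Z,B\rangle=0 .
\]

Take a deterministic step function $\xi$. Let $\mathcal E_t=\exp(\mathbf i\int_0^t\xi\cdot dZ+\frac12\int_0^t\xi^TdV\xi)$, stopped when $\tr V$ reaches $R$. This is a bounded martingale orthogonal to $B$. Every bounded $\cf_1$-measurable $F$ is the sum of $\mE_0F$ and a stochastic integral with respect to $B$. Hence $\mE[F\mathcal E_1]=\mE F$. Letting $R\to\infty$, we get
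\[
\mE\Big[\exp\Big(\mathbf i\int_0^1\xi\cdot dZ\Big)\Big|\,\cf_1\Big]=\exp\Big(-\frac12\int_0^1\xi^TdV\xi\Big).
\]
This determines the law of $(B,Z)$ and proves the stable convergence.

Finally, $V$ is a bracket and is therefore nondecreasing. By \eqref{e.EV}, $P_{\si^2u^{2H}}\mu(m(u))$ is almost surely positive semidefinite for $0<u<1-s$. For $s>0$ the law of $m(u)$ has full support. Thus $P_a\mu\ge0$ for all small $a$, and so $\mu\ge0$. If $\mu\ne0$, then $\mE\tr V_t>0$ by \eqref{e.EV}.
\end{proof}

Theorem \ref{thm.1} is the special case $\om=\om_f$, $\al=1$.

\subsection{The limit measure}
We first compute $\mu$ in the main examples. Note that $-\zeta(-\beta)>0$ for $\beta\in(0,1)$.

\begin{prop}\label{prop.ex}
Let $f$ be bounded. In each of the following cases, Hypothesis \ref{hyp} holds with $\om(u)=u^\al$, and the whole sequence $\mu_n$ converges to the stated $\mu$.

\noindent\emph{(a)} $H<1/2$, $f\in W^{1,2}_{\rm loc}$ and $N(\partial f)<\infty$. Then $\al=1$ and $\mu=-\zeta(-2H)\,\partial f\,\partial f^Tdz$.

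\noindent\emph{(b)} $f\in BV_{\rm loc}$ and $\|Df\|_\ka<\infty$. Then $\al=1/2$ and $\mu$ is given by \eqref{e.mubv}, with $f$ in place of $b$.

\noindent\emph{(c)} $H\le1/2$, $d=1$, $\ka=0$, and $f$ is the function $\phi(z)=\operatorname{sgn}(z)|z|^a$ truncated at the levels $\pm1$, where $0<a<1/2$. Then $\al=a+1/2$ and
\[
\mu=-\zeta(-2\al H)\,\mE|x_1|^{2\al}\,\|\Delta_1\phi\|_{L^2}^2\,\delta_0 .
\]
\end{prop}

\begin{proof}
Suppose that $\om_f(u)\lesssim u^\al$, and that for every $w$,
\[
u^{-2\al}(\Delta_{uw}f)^{\otimes2}dz\to\mu^w\quad\text{vaguely as }u\to0 .
\]
Then $w\mapsto\mu^w$ is positively homogeneous of degree $2\al$. Dominated convergence and Lemma \ref{lem.k} give $\mu_n\to-\zeta(-2\al H)\,\mE[\mu^{x_1}]$. It remains to check the two assumptions in each case.

In case (a), $N(\Delta_wf)\le|w|N(\partial f)$, and $u^{-1}\Delta_{uw}f\to\partial f\,w$ in $L^2_{\rm loc}$.

In case (c), $\|\Delta_wf\|_{L^2}\le\|\Delta_w\phi\|_{L^2}=|w|^\al\|\Delta_1\phi\|_{L^2}<\infty$. By scaling, the normalized measures for $\phi$ concentrate at the origin. Away from the origin $f$ is Lipschitz and contributes $O(u^{2-2\al})$. Thus $\mu^w=|w|^{2\al}\|\Delta_1\phi\|^2_{L^2}\delta_0$.

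In case (b), $N(\Delta_wf)^2\lesssim\|f\|_\infty|w|\,\|Df\|_\ka$. We claim that
\begin{equation}\label{e.jump}
\mu^w=(f^+-f^-)^{\otimes2}\,|\mathbf n\cdot w|\,\mathcal H^{d-1}\big|_{J_f},
\end{equation}
where $\mathbf n$ is the normal to $J_f$. Formulas of this kind go back to \cite{Pol}. For $F\in BV_{\rm loc}(\RR)$ and $\vp\in C_c(\RR)$,
\[
\frac1u\int\vp\,(\Delta_uF)^{\otimes2}dz=\iint\Big(\frac1u\int\vp(z)\mathbf 1_{\{z<a,c\le z+u\}}dz\Big)DF(da)\,DF(dc)^T .
\]
The inner average is bounded and converges to $\vp(a)\mathbf 1_{a=c}$. So the left side converges to $\sum_a\vp(a)\,DF(\{a\})^{\otimes2}$. It is also bounded by $K\|F\|_\infty\|\vp\|_\infty$ times the variation of $F$ near the support of $\vp$.

Apply this on the lines parallel to $w$. We use the slicing theorems of \cite[Section 3.11]{AFP}. The variations of the slices integrate to the variation of $f$ in the direction of the lines. On almost every line, the jumps of the slice are $\pm(f^+-f^-)$ and lie at its intersections with $J_f$. Dominated convergence and the area formula then give \eqref{e.jump}. Finally, $\mE|\mathbf n\cdot x_1|=\sqrt{2/\pi}$.
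\end{proof}

For a general $f$, the limit is nonzero as soon as the irregularity of $f$ is visible in the $L^2$ norm of one ball. For a ball $O$, put $\om_{f,O}(u)=\sup_{|w|\le u}\|\Delta_wf\|_{L^2(O)}$.

\begin{prop}\label{prop.nd}
Let $H<1/2$, let $f$ be bounded, measurable and nonconstant, and take $\om=\om_f$. Suppose that for some ball $O$ we have $\om_f(u)\lesssim\om_{f,O}(u)$ for all small $u$. Then no vague limit point of $\mu_n$ is zero.
\end{prop}

\begin{proof}
Suppose first that $\liminf_{u\to0}\om(u)/u<\infty$. By subadditivity, $\om(u)\asymp u$ on $(0,1]$. Hence $f\in W^{1,2}_{\rm loc}$ with $0<N(\partial f)<\infty$, and Proposition \ref{prop.ex}(a) gives the claim.

Otherwise $\ep=o(\om(\ep))$. Take $\vp\in C_c^\infty$ equal to $1$ within distance $1$ of $O$. We have
\[
\|\Delta_{\ep w}(\vp f)-\vp\Delta_{\ep w}f\|_{L^2}\lesssim\ep|w|,\qquad\|\vp\Delta_{\ep w}f\|_{L^2}\lesssim(1+|w|)\om(\ep).
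\]
By Lemma \ref{lem.k}(i) with $\al=1$ and Plancherel's theorem,
\[
\om(\ep)^2\langle\tr\mu_n,\vp^2\rangle=\int|\widehat{\vp f}(\xi)|^2\chi(\ep\xi)d\xi+o(\om(\ep)^2).
\]
By Lemma \ref{lem.k}(iii), the integral is at least a positive constant times
\[
\sup_{|w|\le\ep}\|\Delta_w(\vp f)\|_{L^2}^2\ge\om_{f,O}(\ep)^2\gtrsim\om(\ep)^2 .
\]
Therefore $\liminf_n\langle\tr\mu_n,\vp^2\rangle>0$.
\end{proof}

\section{The Euler method for additive SDEs}\label{sec.euler}

Let $y$ be the strong solution of \eqref{e.sde}, let $y^n$ be given by \eqref{e.euler}, and put $e^n=y-y^n$. We make the following assumption in this section.

\begin{hyp}\label{hyp2}
We have $H\le1/2$, and $f=b$ satisfies Hypothesis \ref{hyp}. If $H=1/2$, then in addition $\om_b(u)\lesssim u^{\al'}$ for some $\al'\in(0,1]$.
\end{hyp}

\subsection{Rate of convergence}
Call a process $Y$ admissible if $Y=X+\int_0^\cdot\psi\,ds$, with $\psi$ progressively measurable and $|\psi|\le\|b\|_\infty$. The processes $y$ and $y^n$ and their convex combinations are admissible. For such $Y$ we set
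\[
L^{Y,a}_t=\int_0^t\partial P_ab(Y_s)ds .
\]

\begin{lemma}\label{lem.L}
There are $q\in(1,2)$ and $\delta>0$ such that, uniformly over admissible $Y$ and $0<a'<a\le1$,
\begin{equation}\label{e.L1}
\mE\|L^{Y,a}-L^{Y,a'}\|_{q\var}\lesssim a^\delta .
\end{equation}
If $H<1/2$, then for every $c>0$ we also have
\begin{equation}\label{e.L2}
\sup_Y\sup_{a\le1}\mE\exp\big(c\|L^{Y,a}\|^q_{q\var}\big)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e.gir} it suffices to treat $Y=X$, provided we prove \eqref{e.L1} in $L_q$. Put $\phi=P_ab-P_{a'}b$ and $F=L^{X,a}-L^{X,a'}$. The heat equation gives
\begin{equation}\label{e.phi}
\|\partial^iP_r\phi\|_\infty\lesssim r^{-i/2}(1\wedge a/r),\qquad i=1,2 .
\end{equation}
By the Clark--Ocone formula and the stochastic Fubini theorem,
\begin{equation}\label{e.co}
\begin{split}
F_{st}={}&\int_s^t\partial P_{\si^2(r-s)^{2H}}\phi(\mE_sX_r)dr\\
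&+C_H\int_s^t\Big(\int_u^t(r-u)^{H-1/2}\partial^2P_{\si^2(r-u)^{2H}}\phi(\mE_uX_r)dr\Big)dB_u .
\end{split}
\end{equation}
We show that for some $\delta>0$,
\begin{equation}\label{e.sq}
\mE\sum_k|F_{I_{jk}}|^2\lesssim(a2^{-j})^{2\delta}.
\end{equation}

\smallskip\noindent\emph{Case $H<1/2$.}
Choose $\delta>0$ with $H(1+2\delta)\le1/2-\delta$, and use $1\wedge a/r\le(a/r)^\delta$ in \eqref{e.phi}. The first term of \eqref{e.co} is then $O(a^\delta(t-s)^{1/2+\delta})$, and the stochastic integrand is $O(a^\delta(t-u)^\delta)$. Both bounds are deterministic. Hence
\begin{equation}\label{e.subg}
|F_{st}|_{L_p}\le K\sqrt p\,a^\delta(t-s)^{1/2+\delta},\qquad p\ge2,
\end{equation}
with $K$ independent of $p$. This implies \eqref{e.sq}.

\smallskip\noindent\emph{Case $H=1/2$.}
Now $C_H=\si=1$ and $\mE_uX_r=X_u$. Put $\delta=\al'/4$ and $\ell=2^{-j}$. We have $\om_\phi\le2\om_b$ and $N(\phi)\lesssim a^{\al'/2}$. Since $\partial^ig_r$ has integral zero, it follows that
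\[
N(\partial^iP_r\phi)\lesssim r^{-i/2}(r\wedge a)^{\al'/2}\le r^{-i/2}(ra)^\delta .
\]
Let $t-s=\ell$. The first term of \eqref{e.co} is a function of $X_s$ whose norm $N$ is $O(\ell^{1/2}(\ell a)^\delta)$. The stochastic integrand is a function of $X_u$ whose norm $N$ is $O((\ell a)^\delta)$.

By \eqref{e.heat}, $\mE|\Psi(X_u)|^2\lesssim u^{-\ga}N(\Psi)^2$ for any function $\Psi$. Summing over the dyadic intervals gives \eqref{e.sq}, apart from the first term of \eqref{e.co} at $s=0$. By \eqref{e.phi}, the square of that term is $O(\ell\wedge a)$, which is also $O((\ell a)^{2\delta})$.

\smallskip
Now take $q\in(2/(1+2\delta),2)$. By \eqref{e.dyadic}, \eqref{e.sq} and H\"older's inequality,
\[
\mE\|F\|^q_{q\var}\lesssim\sum_j(1+j)^q2^{j(1-q/2)}(a2^{-j})^{q\delta}\lesssim a^{q\delta}.
\]
This proves \eqref{e.L1}. If $H<1/2$, then \eqref{e.dyadic} and \eqref{e.subg} bound the $L_p$ norm of $\|F\|_{q\var}$ by $K\sqrt p$. Since $L^{X,1}$ is Lipschitz with a deterministic constant and $q<2$, \eqref{e.L2} follows.
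\end{proof}

We fix $q$ as in Lemma \ref{lem.L}, and $q'>2$ with $1/q+1/q'>1$. Put
\[
L^{n,a}=\int_0^1L^{y^n+\la e^n,\,a}\,d\la,\qquad L^n=\lim_{a\to0}L^{n,a},\qquad L=\lim_{a\to0}L^{y,a}.
\]
By \eqref{e.L1} these limits exist in $q$-variation, in $L_1$, and the convergence is uniform in $n$. In particular $\sup_n\mE\|L^n\|_{q\var}<\infty$. Let $\tilde Z^n$ be the process $A^n/r_n$ with $f=b$, computed along $y^n$ instead of $X$:
\[
\tilde Z^n_t=r_n^{-1}\int_0^t\big[b(y^n_s)-b(y^n_{\eta(s)})\big]ds .
\]

\begin{theorem}\label{thm.rate}
Under Hypothesis \ref{hyp2} we have
\begin{equation}\label{e.rep}
e^n/r_n=\cs(L^n,\tilde Z^n).
\end{equation}
The variables $\sup_t|e^n_t|/r_n$ are bounded in probability, and in every $L_p$ if $H<1/2$. Moreover $L^n\to L$ in $q$-variation, in probability.
\end{theorem}

\begin{proof}
\emph{Step 1: A linear equation for the error.}
Subtracting \eqref{e.euler} from \eqref{e.sde} gives
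\[
e^n_t=\int_0^t[b(y_s)-b(y^n_s)]ds+r_n\tilde Z^n_t .
\]
For the smooth function $P_ab$ we have
\[
\int_0^t[P_ab(y_s)-P_ab(y^n_s)]ds=\int_0^tdL^{n,a}_s\,e^n_s .
\]
Let $a\to0$. We have $P_ab\to b$ boundedly and almost everywhere, and $y_s$ and $y^n_s$ have densities for $s>0$. So the left side converges in $L_1$ to the same integral with $b$. The right side converges to $\int_0^tdL^n_se^n_s$, since $e^n$ is Lipschitz. Lemma \ref{lem.young} now gives \eqref{e.rep}.

\smallskip\noindent\emph{Step 2: Bounds.}
By Theorem \ref{thm.sum}(i) and \eqref{e.gir}, the variables $\|\tilde Z^n\|_{q'\var}$ are bounded in every $L_p$. Lemma \ref{lem.young} then gives boundedness in probability.

If $H<1/2$, then \eqref{e.L2}, Jensen's inequality in $\la$ and Fatou's lemma give
\[
\sup_n\mE\exp(c\|L^n\|^q_{q\var})<\infty\quad\text{for all }c>0 .
\]
The $L_p$ bounds follow by H\"older's inequality.

\smallskip\noindent\emph{Step 3: Convergence of $L^n$.}
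Since $r_n\to0$, Step 2 shows that $\sup_t|e^n_t|\to0$ in probability. For fixed $a$ we have $\|L^{n,a}-L^{y,a}\|_{q\var}\le K_a\sup_t|e^n_t|$. By \eqref{e.L1}, the differences $L^n-L^{n,a}$ and $L-L^{y,a}$ are small as $a\to0$, uniformly in $n$. This completes the proof.
\end{proof}

\subsection{Asymptotic error distribution}

\begin{theorem}\label{thm.law}
Assume Hypothesis \ref{hyp2}, and suppose that $\mu_n\to\mu$ vaguely along a subsequence. Let $V_t=\int_0^t\mu(y_s)ds$. Let $Z$ be, given $x$, a centered Gaussian process with independent increments and covariance $V$. Then along this subsequence
\[
(y-y^n)/r_n\to U=\cs(L,Z)
\]
in $C([0,1])$, stably with respect to $\si(x_t,\,t\in[0,1])$. Given $x$, the vector $U_t$ is centered Gaussian with covariance
\begin{equation}\label{e.covU}
\int_0^t\Lambda_t\Lambda_s^{-1}\,dV_s\,(\Lambda_t\Lambda_s^{-1})^T .
\end{equation}
If $\mu\ne0$, then $P(U_t\ne0)>0$ for every $t>0$. If $H<1/2$, all moments converge as well.
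\end{theorem}

\begin{proof}
\emph{Step 1: Change of measure.}
In the notation of Lemma \ref{lem.gir}, let $\cd_n=\cd(b(X_{\eta(\cdot)}))$ and $\cd_\infty=\cd(b(X_\cdot))$. Under $\cd_ndP$, the process $X$ solves \eqref{e.euler} with $x$ replaced by another fBm. Hence, for bounded continuous $\Phi$,
\begin{equation}\label{e.com}
\mE\,\Phi(y^n,\tilde Z^n)=\mE\big[\cd_n\Phi(X,Z^n)\big].
\end{equation}

Fix $s>0$. For large $n$, the variables $X_{\eta(s)}$ and $X_s$ have densities dominated by one fixed multiple of a Gaussian density. Approximating $b$ by continuous functions, we see that $b(X_{\eta(s)})\to b(X_s)$ in $L_2$. The map $\psi\mapsto v$ is bounded on $L^2([0,1])$. So $\cd_n\to\cd_\infty$ in probability, and also in $L_1$, because all moments are bounded.

\smallskip\noindent\emph{Step 2: Convergence of the driving term.}
By Theorem \ref{thm.sum}(iii), the right side of \eqref{e.com} converges to $\mE[\cd_\infty\Phi(X,Z^X)]$, where $Z^X$ is the limit in that theorem. Since $y^n\to y$ in probability, the law of $X$ under $\cd_\infty dP$ is that of $y$. The density $\cd_\infty$ is $\cf_1$-measurable, so it does not change the conditional law of $Z^X$ given $\cf_1$. That conditional law depends only on $X$. Therefore $(y,\tilde Z^n)\to(y,Z)$ in law.

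The first component does not depend on $n$, so the convergence is stable with respect to $\si(y)$. Up to null sets, this $\si$-field is the one generated by $x$ on $[0,1]$. Together with Theorem \ref{thm.rate}, we obtain $(L^n,\tilde Z^n)\to(L,Z)$ stably, for the uniform topology.

\smallskip\noindent\emph{Step 3: Conclusion.}
The sets $\{\|L\|_{q\var}+\|A\|_{q'\var}\le R\}$ are closed in the uniform topology. For large $R$ they contain $(L^n,\tilde Z^n)$, and hence also $(L,Z)$, with probability close to one, uniformly in $n$. The map $\cs$ is continuous on each of them. So \eqref{e.rep} gives the stable convergence to $U$.

Given $x$, the Young integral $\int_0^t\Lambda_s^{-1}dZ_s$ is a limit of Gaussian Riemann sums, which proves \eqref{e.covU}. This matrix is nonzero whenever $V_t\ne0$. If $\mu\ne0$, that event has positive probability, by Theorem \ref{thm.sum}(iii) and the equivalence of the laws of $X$ and $y$. For $H<1/2$, the convergence of moments follows from the $L_p$ bounds in Theorem \ref{thm.rate}.
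\end{proof}

Theorem \ref{thm.2} follows by taking $\om=\om_b$. Theorem \ref{thm.3} follows from Proposition \ref{prop.ex}(b), which also verifies Hypothesis \ref{hyp2}. In that case $L_t=\int_0^tDb(y_s)ds$ is the additive functional of the measure $Db$. For $b=-\operatorname{sgn}$ we get $L=-2\ell$ and $V=-4\zeta(-H)\sqrt{2/\pi}\,\ell$, and \eqref{e.covU} gives the variance stated in Section \ref{sec.intro}. Parts (a) and (c) of Proposition \ref{prop.ex} give the exact rates $n^{-H-1/2}$ for nonconstant Sobolev drifts and $n^{-1/2-H(a+1/2)}$ for cusps, with explicit limit laws.

\begin{proof}[Proof of Theorem \ref{thm.4}]
We check the condition of Proposition \ref{prop.nd}. If $b$ is periodic, take for $O$ a ball containing a period cell.

Suppose instead that $b$ is Lipschitz outside $B(0,R)$. Take a ball $O\supset B(0,R+4)$ on which $b$ is nonconstant. Then $\om_b(u)\lesssim\om_{b,O}(u)+u$ for $u\le1$. Moreover $\liminf_{u\to0}\om_{b,O}(u)/u>0$, since otherwise the distributional gradient of $b$ would vanish in $O$. So the condition holds in both cases, and no limit point of $\mu_n$ is zero.

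The upper bound is in Theorem \ref{thm.rate}. If the lower bound failed, then $e^n_t/r_n$ would tend to zero in probability along a subsequence. Passing to a further subsequence on which $\mu_n$ converges, we would contradict Theorem \ref{thm.law}.

Finally, for the drifts considered here, $\om_b(u)\lesssim u$ holds if and only if $b\in W^{1,2}_{\rm loc}$.
\end{proof}

\begin{remark}
A constant invertible diffusion matrix is covered by a linear change of variables. We use the nondegeneracy of the noise throughout, so the degenerate and time-dependent diffusion coefficients that \cite{Liu} allows for smooth drifts are not included. For a general measurable $b$ we describe all limit points, but we do not claim that the whole sequence converges. Outside the cases of Propositions \ref{prop.ex} and \ref{prop.nd}, the limit may be zero, and $r_n$ is then only an upper bound for the rate.
\end{remark}

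\begin{thebibliography}{99}

\bibitem{Alt1} R. Altmeyer. Approximation of occupation time functionals. \emph{Bernoulli} 27, 2021.

\bibitem{Alt2} R. Altmeyer. Central limit theorems for discretized occupation time functionals. \emph{Stochastic Process. Appl.} 156, 2023.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BDG} O. Butkovsky, K. Dareiotis and M. Gerencs\'er. Approximation of SDEs: a stochastic sewing approach. \emph{Probab. Theory Related Fields} 181, 2021.

\bibitem{CG} R. Catellier and M. Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126, 2016.

\bibitem{DGL1} K. Dareiotis, M. Gerencs\'er and K. L\^e. Quantifying a convergence theorem of Gy\"ongy and Krylov. \emph{Ann. Appl. Probab.} 33, 2023.

\bibitem{DGL2} K. Dareiotis, M. Gerencs\'er and K. L\^e. A central limit theorem for the Euler method for SDEs with irregular drifts. arXiv preprint, 2023.

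\bibitem{FV} P. Friz and N. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GaGe} L. Galeati and M. Gerencs\'er. Solution theory of fractional SDEs in complete subcritical regimes. \emph{Forum Math. Sigma} 13, 2025.

\bibitem{GaGu} L. Galeati and M. Gubinelli. Noiseless regularisation by noise. \emph{Rev. Mat. Iberoam.} 38, 2022.

\bibitem{Gar} A. M. Garsia. \emph{Martingale Inequalities: Seminar Notes on Recent Progress}. Benjamin, 1973.

\bibitem{Hir} M. Hirokane. Asymptotic error distributions for Euler--Maruyama schemes with additive semimartingale noise. arXiv:2610.20225, 2026.

\bibitem{HNX} Y. Hu, D. Nualart and F. Xu. Central limit theorem for an additive functional of the fractional Brownian motion. \emph{Ann. Probab.} 42, 2014.

\bibitem{IP} J. Ivanovs and M. Podolskij. Optimal estimation of the supremum and occupation times of a self-similar L\'evy process. \emph{Electron. J. Stat.} 16, 2022.

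\bibitem{Jac1} J. Jacod. On continuous conditional Gaussian martingales and stable convergence in law. \emph{S\'eminaire de Probabilit\'es XXXI}, Springer, 1997.

\bibitem{Jac2} J. Jacod. Rates of convergence to the local time of a diffusion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34, 1998.

\bibitem{JP} J. Jacod and P. Protter. Asymptotic error distributions for the Euler method for stochastic differential equations. \emph{Ann. Probab.} 26, 1998.

\bibitem{JNNP} A. Jaramillo, I. Nourdin, D. Nualart and G. Peccati. Limit theorems for additive functionals of the fractional Brownian motion. \emph{Ann. Probab.} 51, 2023.

\bibitem{Le} K. L\^e. Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation. arXiv preprint, 2022.

\bibitem{Liu} Y. Liu. Limit theorems for compensated weighted sums and application to numerical approximations. arXiv preprint, 2024.

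\bibitem{LT} Y. Liu and S. Tindel. Discrete rough paths and limit theorems. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56, 2020.

\bibitem{LQ} T. Lyons and Z. Qian. \emph{System Control and Rough Paths}. Oxford University Press, 2002.

\bibitem{Mor} T. Moritoki. Strong rate of convergence for the Euler--Maruyama scheme of additive fractional SDEs with Lipschitz drift. arXiv:2607.24166, 2026.

\bibitem{MY} T. M\"uller-Gronbach and L. Yaroslavtseva. Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise. \emph{Ann. Appl. Probab.} 33, 2023.

\bibitem{NS} A. Neuenkirch and M. Sz\"olgyenyi. The Euler--Maruyama scheme for SDEs with irregular drift: convergence rates via reduction to a quadrature problem. \emph{IMA J. Numer. Anal.} 41, 2021.

\bibitem{NgO} H.-L. Ngo and S. Ogawa. On the discrete approximation of occupation time of diffusion processes. \emph{Electron. J. Stat.} 5, 2011.

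\bibitem{NO} D. Nualart and Y. Ouknine. Regularization of differential equations by fractional noise. \emph{Stochastic Process. Appl.} 102, 2002.

\bibitem{Pol} A. Poliakovsky. Jump detection in Besov spaces via a new BBM formula. Applications to Aviles--Giga-type functionals. \emph{Commun. Contemp. Math.} 20, 2018.

\bibitem{Stein} M. L. Stein. Predicting integrals of stochastic processes. \emph{Ann. Appl. Probab.} 5, 1995.

\bibitem{Ver} A. Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR-Sb.} 39, 1981.

\end{thebibliography}
\end{document}
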